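\documentclass[fleqn]{article}
\usepackage{amsmath}

\newcommand{\Pol}{\mathcal{P}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\title{Form-factor-independent tests of second-class currents with tau
polarization in quasielastic neutrino scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show how to isolate second-class currents (SCC) in the polarization of
quasielastically produced $\tau$ leptons without a model for any form factor.
Apart from one degenerate case, two polarization measurements at the same
momentum transfer give all ratios of the six structure functions in closed
form, with no knowledge of the neutrino flux. In the isospin limit without SCC,
the $\tau^-$ and $\tau^+$ polarizations obey a relation with purely kinematic
coefficients, which also holds for inclusive scattering off any isospin-zero
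nucleus. We relate polarized $\tau$ production exactly to the production of a
massless lepton at a lower energy, and find the exact allowed domains of the
polarization vector. For a conserved vector current and a pion-pole
pseudoscalar form factor, an axial SCC of arbitrary strength, shape and phase
cannot generate a transversal polarization above $m_\pi/(2m_\tau)\approx0.04$.
\end{abstract}

\section{INTRODUCTION}

Experiments with $\nu_\tau$ beams observe the $\tau$ lepton through its decay
products, whose distributions depend on its spin. The polarization is thus both
an input to oscillation analyses and a probe of the weak hadronic current. For
either purpose one needs to know which of its properties are independent of
hadronic models.

Kuzmin, Lyubushkin and Naumov~\cite{KLN}, building on
Refs.~\cite{LS,Hagiwara,KLN03}, obtained the quasielastic (QE) structure
functions for unequal baryon masses, including the second-class currents
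(SCC)~\cite{Weinberg}. They estimated the SCC effects with a dipole toy model
and stressed that their conclusions are confined to it. They also found that,
where the cross section is large, these effects are masked by small changes of
the standard axial and pseudoscalar form factors. Later studies cover more
observables and more general interactions, but still assume a shape for the
nonstandard form factors~\cite{Fatima,Borah}. The T-odd polarization is a known
signal that needs no form-factor input~\cite{LS,HNS}, but it vanishes for
T-invariant SCC. Positivity constraints on the polarization were explored in
Ref.~\cite{BST} by random sampling of the structure functions.

Here we remove both the toy model and the masking. The main results are the
flux-independent inversion \eqref{inverse}, the T-even null test \eqref{null}
together with a proof of its completeness, the exact domains of
Sect.~\ref{sec:domains}, and the universal bound \eqref{universal}. To our
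knowledge they are new, as is the scattering identity \eqref{shift}.

We work in the Born approximation with a $V-A$ lepton current, unpolarized
hadrons, spacelike momentum transfer and noncollinear scattering.

\section{QE STRUCTURE FUNCTIONS}
\label{sec:W}

We first put the structure functions into helicity form. This technique is
standard~\cite{ChengTung,Kadeer}; the calculation is included to fix all signs.

For the transition $N(p)\to B(p')$, let $q=p'-p$, $Q^2=-q^2$, and
\begin{gather*}
M=\frac{M_N+M_B}{2},\qquad r=\frac{M_B-M_N}{2M},\qquad x=\frac{Q^2}{4M^2},\\
\kappa_+=\sqrt{1+x},\qquad \kappa_-=\sqrt{x+r^2}.
\end{gather*}
We normalize the current as
$J_\alpha=\overline{u}_B\varGamma_\alpha u_N/(2M)$, with the
vertex~\cite{LS,KLN}
\begin{equation}\label{vertex}
\varGamma_\alpha=\gamma_\alpha F_V+\frac{i\sigma_{\alpha\beta}q^\beta}{2M}F_M
+\frac{q_\alpha}{M}F_S
+\Bigl(\gamma_\alpha F_A+\frac{p_\alpha+p'_\alpha}{M}F_T
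+\frac{q_\alpha}{M}F_P\Bigr)\gamma_5 .
\end{equation}
The form factors are arbitrary complex functions of $Q^2$, and $F_S$, $F_T$ are
the second-class ones. We abbreviate
\[
G_E=F_V-xF_M,\qquad G_M=F_V+F_M,\qquad F_D=F_A-2xF_P .
\]

In the Breit frame $q=(0,0,0,Q)$ and
$p=(M/\sqrt{x})(\kappa_+\kappa_-,0,0,-x-r)$. The rapidities of $N$ and $B$ are
$y-\delta$ and $y+\delta$, where
\[
\sqrt{1-r^2}\,(\cosh\delta,\ \sinh\delta,\ \cosh y,\ \sinh y)
=\Bigl(\kappa_+,\ \kappa_-,\ \frac{\kappa_-}{\sqrt x},\
-\frac{r\kappa_+}{\sqrt x}\Bigr).
\]
A spinor of mass $M_i$ and rapidity $y_i$ has left and right components
$\sqrt{M_i}\,e^{\mp y_i\sigma_3/2}\zeta$. In units of $2M\sqrt{1-r^2}$ the Dirac
bilinears are therefore the following matrices in spin space ($j=1,2$):
\begin{align*}
1&\to\cosh\delta, & \gamma_5&\to-\sigma_3\sinh\delta,\\
\gamma^0&\to\cosh y, & \gamma^0\gamma_5&\to\sigma_3\sinh y,\\
\gamma^3&\to\sinh y, & \gamma^3\gamma_5&\to\sigma_3\cosh y,\\
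\gamma^j&\to\sigma_3\sigma_j\sinh\delta, &
\gamma^j\gamma_5&\to\sigma_j\cosh\delta.
\end{align*}
The Gordon identity replaces $i\sigma_{\alpha\beta}q^\beta$ by
$2M\gamma_\alpha-(p+p')_\alpha$, and we obtain
\[
J^0=v_0+a_0\sigma_3,\qquad J^3=v_3+a_3\sigma_3,\qquad
J^j=(v_\perp\sigma_3+a_\perp)\sigma_j,
\]
with
\begin{equation}\label{helicity}
\begin{aligned}
v_0&=\frac{\kappa_-}{\sqrt x}\,G_E, &
a_0&=-\frac{\kappa_+}{\sqrt x}\,(rF_A+2\kappa_-^2F_T),\\
v_3&=\frac{\kappa_+}{\sqrt x}\,(2xF_S-rF_V),\quad &
a_3&=\frac{\kappa_-}{\sqrt x}\,(F_D+2rF_T),\\
v_\perp&=\kappa_-G_M, & a_\perp&=\kappa_+F_A .
\end{aligned}
\end{equation}
This is an invertible linear change of the six form factors.

Let $\langle\dots\rangle$ denote the average over initial and the sum over final
hadronic states. Symmetry under rotations about axis 3 leaves only the
correlators
\begin{equation}\label{H}
\begin{aligned}
H_\perp&=\langle|J^1|^2\rangle=\langle|J^2|^2\rangle=|v_\perp|^2+|a_\perp|^2,\\
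H_\times&=-i\langle J^{1*}J^2\rangle=-2\RE(v_\perp^*a_\perp),\\
H_0&=\langle|J^0|^2\rangle=|v_0|^2+|a_0|^2,\\
H_3&=\langle|J^3|^2\rangle=|v_3|^2+|a_3|^2,\\
Z&\equiv X+iY=\langle J^{0*}J^3\rangle=v_0^*v_3+a_0^*a_3 .
\end{aligned}
\end{equation}
Their definitions through $J^\alpha$ apply equally to inclusive scattering off
any unpolarized target. So do the positivity conditions~\cite{Doncel,BST}
$H_\perp\ge|H_\times|$, $H_{0,3}\ge0$ and $H_0H_3\ge|Z|^2$. We also put
\[
H=H_0+H_\perp,\qquad K=H_3-H_0 .
\]
Equations \eqref{H} agree with the functions $\omega_i$ of Ref.~\cite{KLN} for
any $r$, through
\begin{gather*}
H_\perp=\omega_1,\qquad H=\kappa_+^2\kappa_-^2\omega_2/x,\qquad
H_\times=\kappa_+\kappa_-\omega_3,\\
H_3=\omega_1+(x+r)^2\omega_2/x+4x\omega_4-2(x+r)\omega_5,\\
Z=\kappa_+\kappa_-\left[\omega_5-i\omega_6-(1+r/x)\omega_2\right].
\end{gather*}
At $r=0$,
\begin{equation}\label{Z0}
Z=2\sqrt{x(1+x)}\,\left(G_E^*F_S-F_T^*F_D\right).
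\end{equation}
Thus $Z=0$ without SCC, which is the familiar statement $\omega_5=\omega_2$,
$\omega_6=0$~\cite{LS}.

The currents in $\nu_\tau n\to\tau^-p$ and $\overline{\nu}_\tau p\to\tau^+n$ are
Hermitian conjugates. Conjugating Eq.~\eqref{vertex} and interchanging $p$ and
$p'$ gives $F_{V,M,A,P}\to F^*_{V,M,A,P}$, $F_{S,T}\to-F^*_{S,T}$ and $r\to-r$.
All the quantities \eqref{helicity} are conjugated, and $a_0$, $v_3$ also change
sign. Hence, on passing from the first reaction to the second,
\begin{equation}\label{crossing}
H_\perp,\ H_\times,\ H_0,\ H_3,\ Y\ \text{are unchanged},\qquad X\to-X .
\end{equation}

\section{POLARIZATION DENSITY MATRIX}
\label{sec:rho}

Let $k$ and $k'=k-q$ be the neutrino and $\tau$ momenta, $m$ the $\tau$ mass,
and $\eta=+1$ ($-1$) for neutrinos (antineutrinos). Define
\[
\mu=\frac{m}{Q},\qquad z=\frac{Q^2}{Q^2+m^2}.
\]
Since $2kq=-(Q^2+m^2)$, the Breit axes can be oriented so that
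$k=(Q/2z)(c,-s,0,1)$, with $c=\cosh\psi$ and $s=\sinh\psi>0$. Evaluating
$kp=M_NE_\nu$ gives, in laboratory variables,
\begin{equation}\label{c}
c=\frac{2zE_\nu-\nu}{\sqrt{\nu^2+Q^2}},\qquad \nu=E_\nu-E_\tau .
\end{equation}

A boost along axis 1 removes the transverse lepton momenta, and a further boost
along axis 3 brings the $\tau$ to rest. In that frame axis 3 is the neutrino
direction, axis 1 points along the transverse part of the target momentum, and
axis 2 is normal to the reaction plane. We refer the polarization vector to
these axes; a similar ``beamline'' basis is used for top quarks~\cite{Mahlon}.
The perpendicular, transversal and longitudinal components of
Refs.~\cite{KLN03,Kakorin} are related to ours by
\begin{gather*}
\Pol_1=-\Pol_L\sin\vartheta-\Pol_P\cos\vartheta,\quad \Pol_2=-\Pol_T,\quad
\Pol_3=\Pol_L\cos\vartheta-\Pol_P\sin\vartheta,\\
\cos\vartheta=\frac{E_\tau\cos\theta-P_\tau}{E_\tau-P_\tau\cos\theta},\qquad
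\sin\vartheta=\frac{m\sin\theta}{E_\tau-P_\tau\cos\theta},
\end{gather*}
where $P_\tau$ and $\theta$ are the laboratory momentum and scattering angle.

After the first boost, $k^0=Q/(2z)$, $k'^0-k'^3=Q$ and $k'^0+k'^3=m^2/Q$. The
left-handed spinor is then $\sqrt{Q/z}\,\zeta_\downarrow$ for the neutrino, and
$\sqrt Q\,\zeta_\uparrow$ or $(m/\sqrt Q)\,\zeta_\downarrow$ for the $\tau^-$.
By charge conjugation the antineutrino case follows from right-handed spinors,
for which the arrows are interchanged. In units of $Q/\sqrt z$ the lepton
currents are
\begin{align*}
\tau^-:\quad j_\uparrow&=(0,-1,i,0), & j_\downarrow&=\mu\,(1,0,0,1),\\
\tau^+:\quad j_\uparrow&=\mu\,(1,0,0,1), & j_\downarrow&=(0,1,i,0).
\end{align*}
The boost back to the Breit frame sends $(1,0,0,0)$ to $(c,-s,0,0)$ and
$(0,1,0,0)$ to $(-s,c,0,0)$. The amplitudes $j^\alpha J_\alpha$ for spin up and
down are therefore $(\chi_1,\chi_2)$ for $\tau^-$ and $(\chi_2,-\chi_1)$ for
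$\tau^+$, where
\begin{equation}\label{chi}
\chi_1=sJ^0+cJ^1-i\eta J^2,\qquad \chi_2=\mu\,(cJ^0+sJ^1-J^3).
\end{equation}
Both charges are covered by the vector
$\boldsymbol{\Pi}=(\eta\Pol_1,\Pol_2,\eta\Pol_3)$ and the matrix
\begin{equation}\label{R}
R=\langle\chi\chi^\dagger\rangle
=\begin{pmatrix}A&C^*\\C&D\end{pmatrix}
=\frac{\Sigma}{2}\,(1+\boldsymbol{\sigma\Pi}),\qquad \Sigma=A+D .
\end{equation}
Inserting Eqs.~\eqref{H}, we find
\begin{equation}\label{ACD}
\begin{aligned}
A&=c^2H+2\eta cH_\times+H_\perp-H_0,\\
C&=\mu s\,(cH+\eta H_\times-Z),\\
D&=\mu^2\,(c^2H-2cX+H_3-H_\perp).
\end{aligned}
\end{equation}
With $V$ the relevant quark mixing matrix element, the cross section is
\begin{equation}\label{sigma}
\frac{d\sigma_\tau}{dQ^2}
=\frac{G_F^2|V|^2M^2Q^2}{8\pi M_N^2\,zE_\nu^2}\,\Sigma .
\end{equation}

A massless lepton has $z=1$ and $\Sigma=A$. By Eq.~\eqref{c}, at the energy
$zE_\nu$ it has the same $c$, and hence the same $A$, as the $\tau$ at the energy
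$E_\nu$. Denoting its cross section by $\sigma_0$, we arrive at the identity
\begin{equation}\label{shift}
\frac{1+\eta\Pol_3}{2}\,\frac{d\sigma_\tau}{dQ^2}(E_\nu)
=z\,\frac{d\sigma_0}{dQ^2}(zE_\nu).
\end{equation}
Only the universality of the lepton current was used. Equations \eqref{ACD} and
\eqref{shift} thus hold for any target, at fixed $Q^2$ and fixed final hadronic
mass. A scalar or pseudoscalar contact interaction of the left-handed $\nu_\tau$
has a lepton factor proportional to $q_\alpha j^\alpha$. It only shifts $J^3$,
which is absent from $\chi_1$, and so leaves Eq.~\eqref{shift} intact. A
counterpart in decays is the scalar-independent combination of rate and spin
asymmetry in $B\to D^{(*)}\tau\nu$~\cite{Celis}.

\section{SCC EFFECTS}
\label{sec:SCC}

Put $\Phi=\RE C/(\mu s)$. Equations \eqref{ACD} imply
\begin{equation}\label{K}
A+D/\mu^2-2c\,\Phi=K .
\end{equation}
The right side does not depend on the energy and, by Eq.~\eqref{crossing}, is
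the same for $\nu_\tau n\to\tau^-p$ and $\overline{\nu}_\tau p\to\tau^+n$. The
left side equals $\Sigma\widehat K$, where
\begin{equation}\label{Khat}
\widehat K=\frac{1+\Pi_3}{2}+\frac{1-\Pi_3}{2\mu^2}-\frac{c\,\Pi_1}{\mu s}
\end{equation}
contains only the polarization and the kinematics. If $K\ne0$, then
$R/K=(1+\boldsymbol{\sigma\Pi})/(2\widehat K)$. The polarization therefore fixes
the relative normalization of the matrices $R$ in different beams, and no flux
is needed.

Take two measurements of one reaction at the same $Q^2$ and different energies,
marking the second by a prime. Solving Eqs.~\eqref{ACD} gives
\begin{equation}\label{inverse}
\begin{aligned}
&2X=\frac{A-A'}{c-c'}-\Phi-\Phi', &&Y=-\frac{\IM C}{\mu s},\\
&H=\frac{\Phi-\Phi'}{c-c'}, &&\eta H_\times=\Phi+X-cH,\\
&2H_\perp=A-s^2H-2\eta cH_\times,\quad &&H_3=H-H_\perp+K .
\end{aligned}
\end{equation}
By Eq.~\eqref{crossing}, the same formulas apply to a $\nu_\tau n$ and a
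$\overline{\nu}_\tau p$ measurement, at equal or different energies, after the
replacement $(c',\Phi')\to(-c',-\Phi')$. Thus \emph{for any $r$ and $K\ne0$, two
polarization vectors determine all six structure functions up to a common
factor}. One vector is not enough, since it supplies three numbers for five
ratios.

If $K=0$, Eqs.~\eqref{inverse} still hold, but one must also supply the ratio of
the two cross sections. This case is exceptional. In the standard model at $r=0$
one has $K=F_D^2-G_E^2$, and $F_D$ is chirally suppressed for $Q^2\gg m_\pi^2$.

Now compare $\tau^-$ and $\tau^+$ from the two nucleon reactions at equal $Q^2$
and $\psi$. For $r=0$ this means equal $P_\tau$ and $\theta$. Label them by
superscripts $\mp$ and define
\begin{equation}\label{N}
\mathcal N=\Pol_3^-+\Pol_3^+-\frac{Q}{m}\coth\psi
\left[(1-\Pol_3^-)\,\Pol_1^++(1+\Pol_3^+)\,\Pol_1^-\right].
\end{equation}
Substitution of Eq.~\eqref{Khat} shows that
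\begin{equation}\label{NDK}
\mathcal N=(1-\Pi_3^+)\widehat K^--(1-\Pi_3^-)\widehat K^+
=\frac{2\,(D^+K^--D^-K^+)}{\Sigma^-\Sigma^+}.
\end{equation}
By Eqs.~\eqref{crossing} and \eqref{ACD}, $K^+=K^-$ and $D^+-D^-=4\mu^2cX$,
where $X$ refers to the neutrino reaction. Hence
$\mathcal N=8\mu^2cKX/(\Sigma^-\Sigma^+)$, and at $r=0$
\begin{equation}\label{null}
\mathcal N=\frac{16\mu^2cK\sqrt{x(1+x)}}{\Sigma^-\Sigma^+}\,
\RE\left(G_E^*F_S-F_T^*F_D\right).
\end{equation}
\emph{Without SCC, $\mathcal N=0$ for arbitrary $F_V$, $F_M$, $F_A$ and $F_P$.}
No change of the standard form factors can imitate this signal, which is of
first order in the SCC and does not require T violation.

The test is complete. By Eqs.~\eqref{ACD} and \eqref{inverse}, two sets of form
factors give the same cross section and polarization at all energies exactly
when their correlators \eqref{H} coincide. Suppose that $r=0$, $K\neq0$, and
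$\mathcal N=\Pol_T=0$ at one energy. Then $Z=0$, and the same correlators result
from
\begin{equation}\label{mimic}
v_0=\sqrt{H_0},\quad a_3=\sqrt{H_3},\quad
v_\perp\mp a_\perp=\sqrt{H_\perp\pm H_\times},\quad v_3=a_0=0 .
\end{equation}
These values correspond to real form factors with $F_S=F_T=0$. So \emph{the
conditions $\mathcal N=\Pol_T=0$ at a single energy are necessary and sufficient
for all cross sections and lepton polarizations at that $Q^2$ to be reproducible
without SCC}. An SCC with $G_E^*F_S=F_T^*F_D$ can be exposed only by hadron spin
observables or by outside knowledge of the standard form factors.

The null test extends to nuclei. The nonstrange, noncharmed standard current
obeys $e^{i\pi I_2}\widehat J_\alpha e^{-i\pi I_2}=-\widehat J_\alpha^\dagger$,
where $I_2$ is an isospin generator. An isospin-zero target, such as $^2$H,
$^{12}$C or $^{16}$O, is invariant under this rotation, and so is the sum over
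final states. All the correlators \eqref{H} are then equal for $\nu_\tau$ and
$\overline{\nu}_\tau$, although $X$ need not vanish. Since $D$ and $K$ do not
contain $\eta$, Eq.~\eqref{NDK} again gives $\mathcal N=0$, at every
$(E_\nu,P_\tau,\theta)$. Fermi motion, two-body currents, inelastic channels and
strong final-state interactions are all included. It was noted in
Ref.~\cite{BST} that the two polarizations are opposite if $W_3=0$; the relation
$\mathcal N=0$ needs no such assumption.

For free nucleons the kinematic background from $r\ne0$ is easily bounded. If
$F_S=F_T=0$, Eqs.~\eqref{helicity} give $a_0=-ra_\perp/\sqrt x$ and
$v_3=-r(v_0+\sqrt x\,v_\perp)/(\kappa_+\kappa_-)$. The Cauchy--Schwarz inequality
yields first $|a_0|^2+|v_3|^2\le r^2H/x$ and then
\begin{equation}
|Z|\le\frac{|M_B-M_N|}{Q}\sqrt{H\,(H_0+H_3)} .
\end{equation}
The prefactor is $1.3~\text{MeV}/Q$. Isospin breaking in the form factors,
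radiative corrections and nuclear Coulomb effects are further backgrounds, which
we do not calculate.

\section{ALLOWED POLARIZATION DOMAINS}
\label{sec:domains}

Introduce the columns
\[
w_\pm=\binom{c\pm1}{\mu s},\qquad w_0=\binom{s}{\mu c},\qquad
w_3=\binom{0}{\mu}.
\]
Equations \eqref{ACD} are equivalent to $R=R_\perp+R_\parallel$, where
\begin{equation}\label{split}
\begin{aligned}
R_\perp&=\tfrac12(H_\perp+\eta H_\times)\,w_+w_+^\dagger
        +\tfrac12(H_\perp-\eta H_\times)\,w_-w_-^\dagger,\\
R_\parallel&=H_0\,w_0w_0^\dagger+H_3\,w_3w_3^\dagger
        -Z\,w_3w_0^\dagger-Z^*w_0w_3^\dagger .
\end{aligned}
\end{equation}
The columns $w_0$ and $w_3$ are linearly independent. With unrestricted form
factors, $R_\parallel$ is therefore an arbitrary nonnegative matrix and
$\boldsymbol{\Pi}$ fills the unit ball. We determine the domain that remains
under three kinds of input.

\paragraph{No SCC, arbitrary standard form factors.}
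Let $r=0$. Then $Z=0$, and by Eq.~\eqref{mimic} the four remaining weights in
Eqs.~\eqref{split} take arbitrary nonnegative values. The domain is exactly the
quadrilateral with vertices
\begin{equation}
\boldsymbol{\Pi}=\frac{(2t,\,0,\,1-t^2)}{1+t^2},\qquad
t=\mu\tanh\frac{\psi}{2},\ \ \mu\coth\psi,\ \ \mu\coth\frac{\psi}{2},\ \ \infty .
\end{equation}
Its two sides through the last vertex give
\[
\tanh\frac\psi2\le\frac{\Pi_1}{\mu\,(1+\Pi_3)}\le\coth\frac\psi2 .
\]
This is an SCC test that needs only one beam and one kinematic point.

\paragraph{Known light-lepton cross section.}
Now let $r$ be arbitrary. The energy dependence of $d\sigma_0/dQ^2$ gives the
quadratic polynomial $A(c)$, and hence $H_\perp$, $H_\times$ and $H_0$. Assume
$H_0>0$ and define
\[
\epsilon=\frac{s^2H_0}{A},\qquad
b=\frac{\mu s\,(cH_\perp+\eta H_\times)}{A},\qquad
d=\frac{\mu^2s^2H_\perp}{A},\qquad h=1+\Pi_3 .
\]
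By Eq.~\eqref{R}, $C/A=(\Pi_1+i\Pi_2)/h$ and $D/A=(2-h)/h$. The matrix
$R_\parallel/A$ has diagonal entries $\epsilon$ and $D/A-d$, and lower
off-diagonal entry $C/A-b$. It is nonnegative if and only if
\begin{equation}\label{ellipsoid}
(\Pi_1-bh)^2+\Pi_2^2\le\epsilon h\left[2-(1+d)h\right].
\end{equation}
This solid ellipsoid occupies the fraction $\epsilon/(1+d)^2$ of the unit ball.
Together with Eq.~\eqref{shift} it gives
\begin{equation}\label{bounds}
|\Pol_T|\le\sqrt{\frac{\epsilon}{1+d}},\qquad
\frac{d\sigma_\tau}{dQ^2}(E_\nu)\ge(1+d)\,z\,\frac{d\sigma_0}{dQ^2}(zE_\nu).
\end{equation}

These bounds are sharp. The form factors $F_S$ and $F_P$ do not affect
$\sigma_0$, and they can be chosen so that
\[
(v_3,a_3)=\frac{Z}{H_0}\,(v_0,a_0)+\lambda\,(-a_0^*,v_0^*)
\]
for any $Z$ and $\lambda$. This realizes every $H_3\ge|Z|^2/H_0$. Hence every
point of \eqref{ellipsoid} is attained, except the pole $h=0$, which is
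approached as $\lambda\to\infty$.

The inequalities \eqref{ellipsoid} and \eqref{bounds} use only positivity and so
hold for any target. They sharpen the criterion $|\boldsymbol{\Pol}|\le1$
recently applied to nuclear models in event generators~\cite{Kakorin}.

\paragraph{Known standard form factors, arbitrary axial SCC.}
This is the case studied numerically in Ref.~\cite{KLN}. Let $r=0$, $F_S=0$ and
$F_D\ne0$. Then $H_\perp$, $H_\times$ and $H_3=|F_D|^2$ are fixed. As $F_T$ runs
over the complex plane, $(H_0,X,Y)$ runs once over the paraboloid
\begin{equation}\label{paraboloid}
|Z|^2=H_3\left(H_0-|G_E|^2\right).
\end{equation}
The combination
\[
I=A+s^2K=(c^2+1)H_\perp+2\eta cH_\times+s^2H_3
\]
is positive and does not contain $F_T$. A single polarization vector therefore
gives, in turn,
\begin{equation}\label{FT}
\begin{aligned}
&\Sigma=\frac{2I}{1+\Pi_3+2s^2\widehat K}, && H_0=H_3-\Sigma\widehat K,\\
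&Z=cH+\eta H_\times-\frac{\Sigma\,(\Pi_1+i\Pi_2)}{2\mu s},\quad
&& F_T=-\frac{Z^*}{2\sqrt{x(1+x)}\,F_D^*}.
\end{aligned}
\end{equation}
Both the modulus and the phase of $F_T$ are recovered at each $Q^2$.

The map $(H_0,X,Y)\mapsto\boldsymbol{\Pi}$ is projective, and it is invertible
by Eqs.~\eqref{FT}. It takes the paraboloid \eqref{paraboloid} to a bounded
nondegenerate quadric, that is, to the surface of an ellipsoid, with the point
$F_T=\infty$ omitted. A limit $|F_T|\le f$ is the linear condition
$H_0\le|G_E|^2+4x(1+x)f^2$ and selects a cap cut off by a plane. This cap is the
exact domain, whatever the $Q^2$ dependence of $F_T$.

Finally we maximize $|\Pol_T|=2\mu s|Y|/\Sigma$ over all $F_T$. Put
$g=s^2+\mu^2c^2$ and $\Sigma_1=\operatorname{Tr}R_\perp+g|G_E|^2$. From
Eqs.~\eqref{split} and \eqref{paraboloid},
\[
\Sigma=\Sigma_1+\frac{\mu^2s^2H_3}{g}
+\frac{g}{H_3}\Bigl[Y^2+\Bigl(X-\frac{\mu^2cH_3}{g}\Bigr)^2\Bigr].
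\]
The maximum is reached at $X=\mu^2cH_3/g$ and
$gY^2/H_3=\Sigma_1+\mu^2s^2H_3/g$, and equals
\begin{equation}\label{PTmax}
\max_{F_T}|\Pol_T|=\frac{\mu s|F_D|}{\sqrt{g\Sigma_1+\mu^2s^2|F_D|^2}} .
\end{equation}
Since $g\ge\mu^2$ and $\Sigma_1\ge\mu^2s^2H_\perp\ge\mu^2s^2|F_A|^2$, it follows
that
\begin{equation}\label{PTgeneral}
|\Pol_T|\le\frac{Q}{m}\left|\frac{F_D}{F_A}\right| .
\end{equation}
The pion-pole relation $F_P=2M^2F_A/(Q^2+m_\pi^2)$~\cite{LS}, also adopted in
Ref.~\cite{KLN}, gives $F_D/F_A=m_\pi^2/(Q^2+m_\pi^2)$. Therefore
\begin{equation}\label{universal}
|\Pol_T|\le\frac{m_\pi^2\,Q}{m\,(Q^2+m_\pi^2)}\le\frac{m_\pi}{2m}<0.04 .
\end{equation}
This holds for both charges, at all energies and angles, and for arbitrary
$F_V$, $F_M$, $F_A$ and $F_T$. The smallness of $\Pol_T$ seen in Ref.~\cite{KLN}
for a weak dipole SCC thus persists for an axial SCC of any size. Within the
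vertex \eqref{vertex} at $r=0$, a larger value would require $F_S\ne0$ or a
departure from the pion-pole relation.

\section{SUMMARY}

We expressed the QE structure functions, for arbitrary baryon masses, through
two $\tau$ polarization vectors. The resulting observable $\mathcal N$ separates
T-invariant SCC from all standard form factors and from the neutrino flux.
Together with $\Pol_T$, it exhausts the form-factor-independent SCC signals
available with unpolarized nucleons when $K\ne0$. We also obtained the exact
polarization domains, a sharp lower bound on the $\tau$ production cross section
in terms of the light-lepton one, and the limit $m_\pi/(2m_\tau)$ on the
transversal polarization due to an axial SCC.

The results are exact within the stated approximations. Their use requires
reconstruction of the $\tau$ rest frame (see Ref.~\cite{HNS}), and we have not
estimated the statistical reach of any experiment.

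\end{document}
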